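\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,boxed,vlined]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Var}{Var}

\title{Massively Parallel Algorithms for Hypergraph $b$-Matching\\ and Sparse Packing LPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a massively parallel algorithm for $1+\eps$ approximation of any packing LP with $n$ constraints and at most $k$ nonzero entries per column. It runs in $O(\log^{\gamma_k} n\cdot\log\log n)$ rounds, with $\tO(n)$ memory per machine and near-linear global memory. Here $k\ge2$ and $\eps>0$ are constants and
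\[
\gamma_k=\frac{2^{k-2}-1}{3\cdot 2^{k-2}-2},
\]
so $\gamma_2=0$, $\gamma_3=1/4$, and $\gamma_k<1/3$ for every $k$. Within the same bounds we obtain $k+\eps$ approximations of maximum weight $b$-matching in hypergraphs of rank $k$, and of minimum weight set cover with frequency $k$. For graphs, round compression solves these problems in $O(\log\log n)$ rounds [Ghaffari, Jin and Nilis, SPAA'20; Ghaffari, Grunau and Mitrovi\'c, SPAA'22]. For $k\ge3$ the best previous bound was $\sqrt{\log n}\cdot\poly(\log\log n)$ rounds, for the unweighted problems with unit capacities [Dhulipala et al., 2024].
\end{abstract}

\section{Introduction}

Round compression executes many steps of an iterative algorithm in a single round of massively parallel computation, by running them on a random set of vertices. It has led to $O(\log\log n)$-round algorithms for matching and vertex cover. Ghaffari, Grunau and Mitrovi\'c~\cite{GGM22} pointed out how few problems the technique covers, and extended it to $b$-matching. In all these problems, a variable of the packing LP appears in two constraints. As soon as it may appear in three, vertex sampling breaks down, and no speedup from near-linear memory has been known. In this paper we extend round compression to all packing LPs with a constant number of constraints per variable. We begin with the model and the earlier work, and then give our results and the ideas behind them.

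\subsection{Massively Parallel Computation Model}

In the MPC model~\cite{KSV10,GSZ11}, the input is spread arbitrarily over machines that have $S$ words of \emph{local memory} each. In a round, every machine computes on its own data and then sends and receives at most $S$ words. The sum of the local memories is the \emph{global memory}. The output may stay distributed.

Our input is a hypergraph with $n$ vertices and $m$ edges, or an LP with $n$ constraints and $m$ variables. We work in the \emph{near-linear} regime $S=\tO(n)$, with global memory $\tO(m+n)$, where $\tO$ hides $\poly(\log n)$ factors. Note that $m$ can be any polynomial in $n$. The regimes $S=n^{1+\Omega(1)}$ and $S=n^{1-\Omega(1)}$ are called \emph{super-linear} and \emph{sublinear}.

\subsection{State of the art}

For graphs, round compression was introduced by Czumaj et al.~\cite{CLM18}. Algorithms with $O(\log\log n)$ rounds and near-linear memory followed for approximate matching~\cite{GGK18,ABB19}, maximal matching~\cite{BHH19}, weighted vertex cover~\cite{GJN20} and weighted $b$-matching~\cite{GGM22}.

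Much less is known for hypergraphs of constant rank $k\ge3$. The filtering method~\cite{LMSV11} gives a $k$-approximate weighted set cover in $O(1)$ rounds with super-linear memory~\cite{HLL18}, and a maximal hypergraph matching in $O(\log n)$ rounds with near-linear memory~\cite{HS20}. Simulating a distributed algorithm gives a $(k+\eps)$-approximate weighted set cover in $O(\log\Delta/\log\log\Delta)$ rounds, where $\Delta$ is the maximum degree~\cite{BEKS19}; see~\cite{LOW24} for distributed algorithms for sparse LPs. The fastest algorithms we know of are those of Dhulipala, Dinitz, \L\k{a}cki and Mitrovi\'c~\cite{DDLM24}. They give $k+\eps$ approximations of unweighted hypergraph matching and set cover in $\sqrt{\log\Delta}\cdot\poly(\log\log n)$ rounds, matching the bound of Ghaffari and Uitto~\cite{GU19} for graphs. These algorithms need only sublinear memory. To our knowledge nothing faster was known with near-linear memory, even for a constant approximation of fractional matching in $3$-uniform hypergraphs.

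\subsection{Our Contribution}

A \emph{$k$-sparse packing LP} has the form
\begin{equation}\label{eq:lp}
\max\ \{\,w^{\top}x \;:\; Ax\le b,\ 0\le x\le r\,\},
\end{equation}
where $A$ is a nonnegative $n\times m$ matrix with at most $k$ nonzero entries in each column. The bounds $x\le r$ count toward neither $n$ nor $k$. The nonzero entries of $A$ and all entries of $w,b,r$ are positive integers bounded by $\poly(n)$. Let
\[
\gamma_k=\frac{2^{k-2}-1}{3\cdot 2^{k-2}-2},
\qquad\text{so that}\qquad
\gamma_2=0,\quad \gamma_3=\tfrac14,\quad \gamma_4=\tfrac3{10},\quad \gamma_k<\tfrac13 .
\]

\begin{theorem}\label{thm:lp}
For all constants $k\ge2$ and $\eps>0$, there is a randomized MPC algorithm that with high probability computes a $(1+\eps)$-approximate solution of a $k$-sparse packing LP in $O(\log^{\gamma_k}n\cdot\log\log n)$ rounds. It uses $\tO(n)$ local memory and $\tO(m+n)$ global memory.
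\end{theorem}

\begin{theorem}\label{thm:integral}
Within the bounds of Theorem~\ref{thm:lp}, one can compute with high probability a $(k+\eps)$-approximation of each of the following:
\begin{enumerate}
\item a maximum weight $b$-matching in a hypergraph of rank $k$ with $n$ vertices and $m$ edges;
\item a minimum weight set cover with $n$ sets and $m$ elements, each element lying in at most $k$ sets.
\end{enumerate}
\end{theorem}

For every constant $k\ge3$ this improves the exponent of $\log n$ from $1/2$ to below $1/3$, and for $k=3$ to $1/4$. It also allows weights, capacities and arbitrary coefficients. For $k=2$, Theorem~\ref{thm:lp} gives $O(\log\log n)$ rounds for LPs in which an edge uses different amounts of capacity at its two ends, such as the LPs of budgeted allocation and generalized assignment. We do not reach $\poly(\log\log n)$ rounds for $k\ge3$, and we prove no lower bound.

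\subsection{Method Overview}

\paragraph{Why vertex sampling fails.}
The basic process, as in~\cite{GGM22}, starts from small edge values and keeps doubling every edge that has no full vertex. In a graph with small edge values, the load of a vertex is spread over many neighbors, so a sparse random set of vertices suffices to estimate it. Now consider a $3$-uniform hypergraph in which every edge at $u$ has the form $\{u,u',v\}$, where $u'$ is one of a few partners of $u$. However small the edge values are, a sparse sample is likely to miss all partners of $u$, and hence all its edges. We could add the partners to the sample, but then we need their partners too, with one more layer for each simulated step.

\paragraph{$\Theta(1)$ approximation of unweighted hypergraph $b$-matchings.}
This is the core of the paper, and it is given in Section~\ref{sec:tight}. There are three ingredients.

First, we sample groups of vertices. Every edge is cut into \emph{parts} by a small optimization problem, which keeps vertices together when the edges containing all of them have large total value. Optimality says that merging parts does not help. This is exactly the inequality that bounds the variance when parts are sampled independently.

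Second, a vertex lies in many parts, and we make these parts interact rarely. Each part has its own budget. During a \emph{stage}, the edges double up to $s$ times subject to the budgets. Only at the end of a stage do exhausted budgets double, and only then does a vertex compare its total budget with its capacity. A sampled part therefore needs one layer of partners per stage, however many steps a stage has. One machine can then simulate about $\sqrt s$ stages. In such a \emph{phase}, every surviving edge either grows by a factor $2^s$, or has a part whose total value grows by a factor of about $2^{\sqrt s}$.

Third, the second outcome cannot happen often, because a part already has a large value. Take $k=3$ and unit capacities. Suppose an edge has value $2^{-L}$ and its heaviest pair has total value $2^{-H}$. While $s$ is a small multiple of $H$, the edge is cut into single vertices, and it can survive only about $L/H$ such phases. While $s$ is a small multiple of $L$, it can survive only about $H/\sqrt L$ phases before $L$ halves. The smaller of the two numbers is at most $L^{1/4}$. For general $k$ we use $k-1$ values of $s$, and balancing them gives $\gamma_k$.

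Several tools are borrowed. Drawing all samples in advance and gathering neighborhoods in the sampled graph follows~\cite{GU19}, using graph exponentiation~\cite{LW10}. Giving groups of edges at a vertex their own multiplicatively growing caps appears in a distributed matching algorithm of Davies-Peck~\cite{Dav26}, where the groups are low-diameter clusters. We use a fresh vertex sample for every step, an idea that goes back to property testing~\cite{GGR98}; this keeps errors from accumulating and avoids the coupling argument of~\cite{GGM22}. Treating sets of large codegree separately is familiar from hypergraph containers~\cite{BMS15,ST15}.

\paragraph{$(1+\eps)$ approximation of sparse packing LPs.}
Section~\ref{sec:lp} reduces Theorem~\ref{thm:lp} to a constant number of calls to the algorithm above. We split every constraint into classes by the size of the coefficients, and run gradient ascent with a quadratic penalty. Boosting a crude approximation by a first-order method is standard; see~\cite{AG15} for matchings. We choose the penalty so that the number of calls depends neither on $n$ nor on the range of the coefficients.

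\paragraph{Integral solutions.}
Section~\ref{sec:integral} derives Theorem~\ref{thm:integral} by standard rounding and primal-dual arguments.

\section{Preliminaries}

Logarithms are to base $2$. Constants in $O(\cdot)$ may depend on $k$ and $\eps$, we assume that $n$ is large, and $m\le\poly(n)$. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. We count one word per number. Sorting and prefix sums take $O(1)$ rounds~\cite{GSZ11}, and hence so do aggregation by keys and joins whose output fits in the global memory. For $x\ge0$ we write $|x|=\sum_e x_e$, and $y_+=\max(y,0)$.

\begin{definition}[Hypergraph $b$-matching]
An \emph{instance} $(V,E,b,r)$ is a hypergraph whose edges have between $1$ and $k$ vertices, together with capacities $b_v>0$ and $r_e>0$. For $x\in\mathbb{R}_{\ge0}^E$ and $K\subseteq V$, let $x(K)=\sum_{e\supseteq K}x_e$ and $x(v)=x(\{v\})$. We call $x$ \emph{feasible} if $x\le r$ and $x(v)\le b_v$ for all $v$. A \emph{$b$-matching} is an integral feasible vector for $r\equiv1$.
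\end{definition}

\begin{definition}[$\alpha$-tight, \cite{GGM22}]
A vector $x$ is \emph{$\alpha$-tight} if every edge $e$ has $x_e\ge\alpha r_e$ or contains a vertex $v$ with $x(v)\ge\alpha b_v$.
\end{definition}

\begin{lemma}\label{lem:approx}
If $x$ is $\alpha$-tight and $x^*$ is feasible, then $|x^*|\le(k+1)|x|/\alpha$.
\end{lemma}
\begin{proof}
Let $V'$ consist of the vertices with $x(v)\ge\alpha b_v$, and $E'$ of the edges with $x_e\ge\alpha r_e$. Every edge meets $V'$ or lies in $E'$. Hence $|x^*|\le\sum_{v\in V'}b_v+\sum_{e\in E'}r_e\le(k|x|+|x|)/\alpha$.
\end{proof}

\section{$\Theta(1)$ Approximation of Unweighted Hypergraph $b$-Matchings}\label{sec:tight}

This section proves the following theorem. By Lemma~\ref{lem:approx}, it gives a constant approximation of the fractional problem.

\begin{theorem}\label{thm:tight}
Let $\alpha=2^{-k-5}$. Given an instance, a feasible $\alpha$-tight vector can be computed with high probability in $O(\log^{\gamma_k}n\cdot\log\log n)$ rounds, using $O(n)$ local memory and $\tO(m+n)$ global memory.
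\end{theorem}

\subsection{Outline}

Let $C=2^{k+4}$, and let $D$ be the least power of two that is at least $\max(1,km/n)$. Powers of two may have negative exponents. For a set $K$ of vertices, let $b(K)=\min_{v\in K}b_v$.

\begin{definition}[Normalized instance, state, alive edge]
An instance is \emph{normalized} if its edges are distinct and have exactly $k$ vertices, every $r_e$ is a power of two with $r_e\le b(e)$, and $\sum_{e\ni v}r_e\le Db_v$ for all $v$. A \emph{state} is a vector $x\le r$ of powers of two with $x(v)\le Cb_v$ for all $v$. An edge $e$ is \emph{alive} in $x$ if $x_e<r_e$ and $x(v)<b_v$ for all $v\in e$.
\end{definition}

We assume that the instance is normalized until the proof of Theorem~\ref{thm:tight}. We start from the state $r/D$ and increase values until no edge is alive. An edge that is not alive never becomes alive again.

Section~\ref{sec:ideal} defines a phase and shows that it makes progress when certain sums are estimated accurately. Section~\ref{sec:sim} defines the estimates and simulates a phase in MPC. Section~\ref{sec:together} schedules the phases. The accuracy of the estimates is proved last, in Section~\ref{sec:accuracy}.

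\subsection{Idealized Process}\label{sec:ideal}

A phase starts from a state $x$ and has positive integer parameters $s$, $t$ and $\Lambda$. For a nonempty subset $K$ of an alive edge, define its \emph{mass} and \emph{height} by
\[
\mu(K)=\begin{cases} b_v & \text{if } K=\{v\},\\ x(K) & \text{if } |K|\ge2,\end{cases}
\qquad\qquad
h(K)=\log\frac{b(K)}{\mu(K)} .
\]
Since $K$ lies in an alive edge, $x(K)\le\mu(K)\le b(K)$. So heights are nonnegative, and single vertices have height $0$. Heights can only decrease when $x$ increases. For a partition $\pi$ of an alive edge, let $h(\pi)=\sum_{K\in\pi}h(K)$.

\begin{definition}[Parts]
For each alive edge $e$, fix a partition $\pi(e)$ of $e$ that minimizes $h(\pi)+\Lambda|\pi|$. Its members are the \emph{parts} of $e$. Let $\cK$ be the set of all parts of alive edges, and for $K\in\cK$ let $E(K)=\{e\text{ alive}:K\in\pi(e)\}$.
\end{definition}

\begin{lemma}\label{lem:parts}
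The following hold.
\begin{enumerate}
\item[(i)] $h(\pi(e))\le k\Lambda$ for every alive edge $e$.
\item[(ii)] $\sum_{K\in\cK:\,v\in K}\mu(K)\le2^{k-1}b_v$ for every vertex $v$.
\item[(iii)] $\sum_{K\in\cK}2^{-h(K)}\le2^{k-1}n$ and $|\cK|\le2^{k\Lambda+k}n$.
\item[(iv)] If $K,K_1,\dots,K_j$ are distinct parts of one edge, $j\ge1$, and $U$ is their union, then
\[
x(U)\le\mu(K)\prod_{i=1}^j2^{-h(K_i)-\Lambda}.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), compare $\pi(e)$ with the partition into single vertices.

For (ii), we may assume that $v$ lies in an alive edge, so $x(v)<b_v$. The set $\{v\}$ has mass $b_v$. The sum of $x(K)$ over all larger sets containing $v$ is $(2^{k-1}-1)x(v)$.

For (iii), charge $2^{-h(K)}=\mu(K)/b(K)$ to a vertex of $K$ with the least capacity, and use (ii). The bound on $|\cK|$ follows because every term is at least $2^{-k\Lambda}$ by (i).

For (iv), replacing the $j+1$ parts by $U$ does not improve $\pi(e)$. Hence $h(U)\ge h(K)+\sum_i(h(K_i)+\Lambda)$. Now use $x(U)=b(U)2^{-h(U)}$ and $b(U)\le b(K)$.
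\end{proof}

Algorithm~\ref{alg:phase} describes a phase. Throughout a phase, aliveness, masses, heights and parts refer to the initial state $x$. The current edge values are $z_e$, and each part has a \emph{budget} $\beta(K)$. The algorithm uses estimates $\tilde y(K)$ and $\tilde\sigma(v)$ of the current values of
\[
y(K)=\sum_{e\in E(K)}z_e
\qquad\text{and}\qquad
\sigma(v)=\sum_{K\in\cK:\,v\in K}\beta(K).
\]
They are \emph{accurate} if $|\tilde y(K)-y(K)|\le\mu(K)$ and $|\tilde\sigma(v)-\sigma(v)|\le b_v$.

\begin{algorithm}[ht]
$z\gets x$, \ $T\gets k(t+1)$, \ $u_e\gets\min(r_e,2^sx_e)$ for all alive $e$, \ $\beta(K)\gets\mu(K)$ for all $K\in\cK$\;
\For{stage $1,\dots,T$}{
  \For{step $1,\dots,s$}{
    every part $K$ with $\tilde y(K)\ge2\beta(K)$ is \emph{blocked} for the rest of the stage\;
    every alive edge $e$ with $z_e<u_e$, no blocked part and no stopped vertex doubles $z_e$\;
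  }
  every blocked part doubles its budget and is unblocked\;
  every vertex $v$ with $\tilde\sigma(v)\ge(2^{k-1}+3)b_v$ is \emph{stopped} for the rest of the phase\;
}
\Return{$z$}
\caption{$\mathrm{Phase}(x,s,t,\Lambda)$}\label{alg:phase}
\end{algorithm}

\begin{lemma}\label{lem:progress}
Suppose that all estimates are accurate. Then the output $z$ is a state, and every edge $e$ that is alive in $z$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $z_e=2^sx_e$;
\item[(b)] some $K\in\pi(e)$ with $|K|\ge2$ has $z(K)\ge2^tx(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that at all times, for every part $K$,
\begin{equation}\label{eq:inv}
y(K)\le6\beta(K)\qquad\text{and}\qquad\beta(K)\le\mu(K)+2y(K).
\end{equation}
Initially $y(K)\le\mu(K)=\beta(K)$. The value $y(K)$ grows only in a step in which $K$ is not blocked. At the start of such a step $y(K)<2\beta(K)+\mu(K)\le3\beta(K)$, and the step at most doubles it. This gives the first inequality. When $K$ becomes blocked,
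\begin{equation}\label{eq:blocked}
y(K)\ge2\beta(K)-\mu(K)\ge\beta(K).
\end{equation}
Since $y(K)$ never decreases, the second inequality still holds after the budget doubles.

An alive edge containing $v$ has exactly one part containing $v$. So $Y(v)=\sum_{K\in\cK:\,v\in K}y(K)$ is the load that these edges put on $v$. By \eqref{eq:inv} and Lemma~\ref{lem:parts}(ii),
\[
Y(v)\le6\sigma(v)\qquad\text{and}\qquad\sigma(v)\le2^{k-1}b_v+2Y(v).
\]
If $v$ lies in no alive edge, its load does not change. Otherwise, consider the last stage at whose start $v$ is not stopped. During the steps of that stage $\sigma(v)\le(2^{k-1}+4)b_v$, and afterwards $Y(v)$ does not change. The edges that are not alive add less than $b_v$. Hence $z(v)\le(6(2^{k-1}+4)+1)b_v\le Cb_v$. Also $z\le r$, because $z_e$ and $u_e$ are powers of two. So $z$ is a state.

A stopped vertex has $\sigma(v)\ge(2^{k-1}+2)b_v$, and thus $z(v)\ge Y(v)\ge b_v$. Therefore an edge $e$ that is alive in $z$ has no stopped vertex. If $z_e=u_e$, then (a) holds, as $z_e<r_e$. Suppose that $z_e<u_e$. Then some part of $e$ was blocked in every stage, since a stage without a blocked part takes $z_e$ to $u_e$. There are $k(t+1)$ stages and at most $k$ parts, so some $K\in\pi(e)$ was blocked in at least $t+1$ stages. In the last of them $\beta(K)\ge2^t\mu(K)$, and \eqref{eq:blocked} gives $z(K)\ge2^t\mu(K)$. For $K=\{v\}$ this would mean $z(v)\ge b_v$, which is impossible. So (b) holds.
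\end{proof}

\subsection{MPC Simulation}\label{sec:sim}

Assume that $\Lambda\ge2s+k+4$, and let $q=2^{2s+k+4-\Lambda}$. Each estimate is the median of the results of $N=\Theta(\log n)$ \emph{trials}. Every step of every stage has its own $N$ step trials, every stage has its own $N$ vertex trials, and all trials are independent.

\paragraph{Step trial.}
Each $K\in\cK$ becomes a \emph{pivot} independently with probability $p(K)=q\,2^{-h(K)}$. For $e\in E(K)$, let
\[
P(e,K)=\prod_{K'\in\pi(e)\setminus\{K\}}p(K'),
\qquad
\rho(e,K)=\min\Big(1,\ \frac{2^{s+4}u_e}{\mu(K)P(e,K)}\Big).
\]
The pair $(e,K)$ flips an independent coin that succeeds with probability $\rho(e,K)$. The part $K$ \emph{selects} $e$ if this coin succeeds and all other parts of $e$ are pivots. It need not be a pivot itself. The result for $K$ is the sum of $z_e/(\rho(e,K)P(e,K))$ over the selected edges. If $K$ selects more than $2^{2s+7}$ edges, it discards them and its result is $0$.

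\paragraph{Vertex trial.}
Each vertex $v$ \emph{chooses} each part $K\ni v$ independently with probability
\[
p_v(K)=\min\big(1,\ 2^{2T+k+2}\mu(K)/b_v\big).
\]
The result for $v$ is the sum of $\beta(K)/p_v(K)$ over the chosen parts. If $v$ chooses more than $2^{2T+2k+4}$ parts, it discards them and its result is $0$.

\medskip
All these probabilities depend only on $x$, so every random choice can be made at the start of the phase. The next lemma is proved in Section~\ref{sec:accuracy}.

\begin{lemma}\label{lem:accuracy}
With high probability, all estimates in a phase are accurate.
\end{lemma}

\begin{lemma}\label{lem:sim}
There is an integer constant $C_1\ge k+6$ with the following property. Suppose that
\begin{equation}\label{eq:params}
s\ge t\cdot\max(t,\log\log n),\qquad\Lambda=C_1s,\qquad(k+1)\Lambda\le\log D .
\end{equation}
Then, with high probability, $\mathrm{Phase}(x,s,t,\Lambda)$ can be executed in $O(\log(t+1))$ rounds with $O(n)$ local memory and $\tO(m+n)$ global memory.
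\end{lemma}
\begin{proof}
Each edge has at most $2^k$ subsets, so masses, heights and parts can be found in $O(1)$ rounds. There are $\poly(\log n)$ trials. All their random choices can therefore be made in $O(1)$ rounds with $\tO(m+n)$ global memory. From now on, a pivot is a part that is a pivot in at least one trial.

\emph{Views.} Draw an arc from a part $K$ to a part $K'$ if a vertex of $K$ chose $K'$ in some trial and did not discard it. Out-degrees are at most $kTN\cdot2^{2T+2k+4}=2^{O(t+\log\log n)}$. The \emph{data} of $K$ consists of:
\begin{itemize}
\item $\mu(K)$ and the capacities of the vertices of $K$;
\item for every vertex trial, the parts kept by these vertices, with their probabilities;
\item for every step trial, the edges $e$ kept by $K$, with $x_e$, $u_e$, $\pi(e)$ and $\rho(e,K)P(e,K)$.
\end{itemize}
This takes $2^{O(s+t+\log\log n)}$ words. The \emph{view} of $K$ is the data of all parts reachable from $K$ by at most $T$ arcs. By \eqref{eq:params}, a view has $2^{O(s+t^2+t\log\log n)}=2^{O(s)}$ words. The constant in this bound does not depend on $\Lambda$. Fix an integer constant $C_0$ such that $Z=2^{C_0s}$ is at least the size of every view and at least $2^kTsN$. Put $C_1=2C_0+k+6$. Then
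\[
q\le Z^{-2}\qquad\text{and}\qquad2^kZ^2\le2^{\Lambda}\le D^{1/(k+1)}\le n,
\]
where the last inequality uses $m\le n^k$.

We compute all views by repeated doubling of the distance, in $O(\log T)$ rounds. Each doubling is a join that produces $O(Z^2)$ words per part. By Lemma~\ref{lem:parts}(iii), the total is $O(2^{k\Lambda+k}nZ^2)=O(nD)=O(m+n)$.

\emph{Local simulation.} The \emph{history} of a part records when it is blocked and when its vertices are stopped. It takes $O(T)$ words and determines the budget of the part. At any time, $z_e$ is determined by $x_e$, $u_e$ and the histories so far of the parts of $e$.

Let $\mathcal S$ be a set of parts, and let $\mathcal S_j$ be the set of parts reachable from $\mathcal S$ by at most $j$ arcs. Suppose that a machine holds the views of $\mathcal S$, and that before each step it knows the histories so far of the pivots named in these views. We claim that it can compute the histories of $\mathcal S$, step by step. During stage $j$ it maintains the histories of $\mathcal S_{T-j+1}$. To execute a step for a part $K$ in this set, it needs $z_e$ for the edges kept by $K$. All other parts of such an edge are pivots, so $z_e$ is known. At the end of stage $j$, the machine knows the budgets of $\mathcal S_{T-j+1}$. They determine $\tilde\sigma(v)$ for every vertex $v$ of a part in $\mathcal S_{T-j}$, which is what stage $j+1$ requires. This proves the claim.

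\emph{The pivots.} We apply the claim first to the set of all pivots. Here no outside information is needed, because the machine computes the histories of the pivots as it goes. By Lemma~\ref{lem:parts}(iii), the expected number of pivots, summed over all trials, is at most $TsN\cdot q\cdot2^{k-1}n\le n/Z$. By a Chernoff bound, there are $O(n/Z+\log n)$ of them with high probability. Their views take $O(n+Z\log n)=O(n)$ words and fit on one machine.

\emph{The other parts.} Now every view looks up the histories of the pivots it names, and we apply the claim to $\mathcal S=\{K\}$ for all $K\in\cK$ in parallel. Finally, every alive edge looks up the histories of its parts and computes $z_e$. This takes $O(1)$ more rounds.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

A state has \emph{range} $L$ if every alive edge satisfies $\log(r_e/x_e)\le L$. The initial state $r/D$ has range $\log D$. Let $L^*$ be a sufficiently large constant times $\log\log n$ if $k=2$, and a sufficiently large constant times $(\log\log n)^3$ if $k\ge3$.

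\begin{lemma}\label{lem:halve}
Let $L^*\le L\le\log D$. With high probability, a state of range $L$ can be increased to a state of range $L/2$ in $O(1)$ rounds if $k=2$, and in $O(L^{\gamma_k}\log L)$ rounds if $k\ge3$.
\end{lemma}
\begin{proof}
Let $R=L^{\gamma_k}$ and $\lambda_i=R^2(L/R^3)^{2^{i-1}}$ for $1\le i\le k-1$. The exponent $\gamma_k$ solves $2\gamma+2^{k-2}(1-3\gamma)=1$, and it is below $1/3$. Hence
\[
L^{2/3}\le L/R=\lambda_1\le\dots\le\lambda_{k-1}=L,
\qquad
\lambda_{i-1}/\sqrt{\lambda_i}=R\quad(i\ge2).
\]
Set
\[
s_i=\Big\lfloor\frac{\lambda_i}{2(k+1)C_1}\Big\rfloor,\qquad
\Lambda_i=C_1s_i,\qquad
t_1=1,\qquad t_i=\lfloor\sqrt{s_i}\rfloor\quad(i\ge2).
\]
As $L\ge L^*$, we have $s_1\ge\log\log n$, and $s_i\ge(\log\log n)^2$ for $i\ge2$. So these parameters satisfy \eqref{eq:params}. We run \emph{levels} $i=1,\dots,k-1$ in this order. Level $i$ consists of $\lceil C_2R\rceil$ phases with parameters $(s_i,t_i,\Lambda_i)$, for a large constant $C_2$. The round bound follows from Lemma~\ref{lem:sim}. By Lemma~\ref{lem:accuracy}, we may assume that all estimates are accurate.

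Let $\Lambda_0=0$. We prove the following by induction on $i$.
\begin{quote}
After level $i$, every alive edge has a partition into at most $k-i$ sets with total height at most $k\Lambda_i$.
\end{quote}
For $i=0$, take the single vertices. Let $i\ge1$, and let $e$ be alive after level $i$. If $|\pi(e)|\le k-i$ in some phase of this level, we are done by Lemma~\ref{lem:parts}(i), because heights only decrease.

Suppose instead that $|\pi(e)|\ge k-i+1$ in every phase of the level. The induction hypothesis gives a partition $\pi_0$ of $e$ with $|\pi_0|\le k-i+1\le|\pi(e)|$. Since $\pi(e)$ is optimal,
\[
h(\pi(e))\le h(\pi_0)\le k\Lambda_{i-1}
\]
in every phase. We now count the two outcomes of Lemma~\ref{lem:progress}. Outcome (a) occurs at most $L/s_i=O(R)$ times. In outcome (b), a subset of $e$ of height at most $k\Lambda_{i-1}$ loses at least $t_i$ in height. Heights stay nonnegative while $e$ is alive, so (b) occurs at most $2^kk\Lambda_{i-1}/t_i$ times. This is $0$ for $i=1$, and $O(\lambda_{i-1}/\sqrt{\lambda_i})=O(R)$ for $i\ge2$. For large $C_2$, the level has more phases than these counts allow, a contradiction.

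After level $k-1$, every alive edge therefore has $h(e)\le k\Lambda_{k-1}\le L/2$. The edges are distinct and have size $k\ge2$, so $\mu(e)=x_e$. As $r_e\le b(e)$, we get $\log(r_e/x_e)\le h(e)\le L/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
We first normalize the instance. Merge parallel edges and add their capacities. At the end, the value of a merged edge is split in proportion to these capacities, which preserves feasibility and tightness. Add $k-1$ dummy vertices of capacity greater than $\sum_er_e/\alpha$, and use them to pad every edge to size $k$. A dummy vertex can never be the reason that an edge is tight. Now let $n$, $m$ and $D$ refer to this hypergraph, and let $d_v$ be the degree of $v$. Let $r'_e$ be the largest power of two that is at most
\[
\min\Big(r_e,\ \min_{v\in e}\,b_v\min(1,D/d_v)\Big).
\]
The instance with edge capacities $r'$ is normalized.

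Start from $r'/D$, and apply Lemma~\ref{lem:halve} for $L=\log D,\ \tfrac12\log D,\dots$ as long as $L\ge L^*$. Since $\log D=O(\log n)$, this takes $O(\log\log n)$ rounds for $k=2$. For $k\ge3$ the costs decrease geometrically, and they sum to $O(\log^{\gamma_k}n\cdot\log\log n)$. Then repeat the following $\lceil L^*\rceil$ times: compute all loads exactly, and double every alive edge. This fits in the same round bound, and any load that it changes stays below $2b_v$. We obtain a state $x$ with no alive edge.

It remains to return from $r'$ to $r$. Call an edge \emph{leftover} if $x_e=r'_e\le r_e/2$. A leftover edge has a vertex $v$ with $x_e>\frac12b_v\min(1,D/d_v)$. As $x(v)\le Cb_v$, one vertex accounts for at most $2C\max(1,d_v/D)$ such edges. Hence there are at most $2C(n+km/D)\le4Cn$ leftover edges.

The vector $x/C$ is feasible, and every edge that is not leftover meets the tightness condition in it for $\alpha=1/(2C)$. Send the leftover edges and all loads to one machine. Starting from $x/C$, it raises these edges one at a time, each until it reaches $r_e$ or one of its vertices reaches its capacity. The result is feasible and $\alpha$-tight.
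\end{proof}

\subsection{Proof of Lemma~\ref{lem:accuracy}}\label{sec:accuracy}

Each trial is used at only one point of the phase, and the values $z$ and $\beta$ at that point depend only on earlier trials. Condition on these earlier trials. We show that the result of a trial is accurate with probability at least $3/4$. The median of $N$ independent results is then accurate with high probability, and a union bound over the $\poly(n)$ estimates proves the lemma.

\paragraph{Step trials.}
Fix a part $K$, and write $\mu=\mu(K)$, $P_e=P(e,K)$ and $\rho_e=\rho(e,K)$. Sums over $e$ and $e'$ range over $E(K)$. We have $z_e\le u_e\le2^sx_e$, so $\sum_eu_e\le2^s\mu$. The expected number of selected edges is
\[
\sum_e\rho_eP_e\le\sum_e2^{s+4}u_e/\mu\le2^{2s+4}.
\]
By Markov's inequality, they are discarded with probability at most $1/8$.

Let $I_e=1/(\rho_eP_e)$ if $e$ is selected, and $I_e=0$ otherwise. Then $X=\sum_ez_eI_e$ has mean $y(K)$. Let $S(e,e')=(\pi(e)\cap\pi(e'))\setminus\{K\}$, and for a set $S$ of parts let $p(S)=\prod_{K'\in S}p(K')$. Since pivots and coins are independent,
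\[
\mathbb{E}[I_eI_{e'}]=\frac1{p(S(e,e'))}\quad(e\ne e'),
\qquad
\mathbb{E}[I_e^2]=\frac1{\rho_eP_e}\le\frac1{p(S(e,e))}+\frac{\mu}{2^{s+4}u_e}.
\]
Therefore
\[
\Var X\le\sum_e\frac{z_e^2\,\mu}{2^{s+4}u_e}+\sum_{e,e'}z_ez_{e'}\Big(\frac1{p(S(e,e'))}-1\Big).
\]
The first sum is at most $\mu^2/16$. In the second, pairs with $S(e,e')=\emptyset$ contribute nothing. Fix $e$ and a nonempty $S\subseteq\pi(e)\setminus\{K\}$, and let $U$ be the union of $K$ and the parts in $S$. Every $e'$ with $S(e,e')=S$ contains $U$. By Lemma~\ref{lem:parts}(iv),
\[
\sum_{e':\,S(e,e')=S}\frac{z_{e'}}{p(S)}
\le\frac{2^sx(U)}{p(S)}
\le2^s\mu\Big(\frac{2^{-\Lambda}}q\Big)^{|S|}
\le2^{-s-k-4}\mu .
\]
There are fewer than $2^k$ choices of $S$, and $\sum_ez_e\le2^s\mu$. So the second sum is also at most $\mu^2/16$. By Chebyshev's inequality, $|X-y(K)|>\mu$ with probability at most $1/8$. Together with the chance of discarding, the trial fails with probability at most $1/4$.

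\paragraph{Vertex trials.}
Fix a vertex $v$. By Lemma~\ref{lem:parts}(ii), it chooses at most $2^{2T+2k+1}$ parts in expectation, so it discards them with probability at most $1/8$. Before discarding, its sum has mean $\sigma(v)$. Since $\beta(K)\le2^T\mu(K)$, the variance is at most
\[
\sum_{K\ni v:\ p_v(K)<1}\frac{\beta(K)^2}{p_v(K)}
\le\sum_{K\ni v}\frac{\mu(K)\,b_v}{2^{k+2}}
\le\frac{b_v^2}8 .
\]
By Chebyshev's inequality, this trial also fails with probability at most $1/4$. \qed

\section{$(1+\eps)$ Approximation of Sparse Packing LPs}\label{sec:lp}

Theorem~\ref{thm:lp} follows from Theorem~\ref{thm:tight} and the reduction below, after rescaling $\eps$.

\begin{theorem}\label{thm:boost}
Let $\eps\le1/8$. A feasible solution of \eqref{eq:lp} with value at least $(1-6\eps)\OPT$ can be computed in $O(\eps^{-4}\log(1/\eps))$ iterations. Each iteration takes $O(1)$ rounds and one call to Theorem~\ref{thm:tight}, on an instance with $O(n\log n)$ vertices and at most $m$ edges.
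\end{theorem}

\subsection{The penalized objective}

Set the variables of zero columns to their upper bounds and remove them. After scaling rows and variables, the LP asks to maximize $|x|$ subject to $0\le x\le r$ and $\sum_ea_{ve}x_e\le1$ for every row $v$.

The \emph{class} $i(v,e)$ of an entry $a_{ve}>0$ is the integer $i$ with $2^{-i-1}<a_{ve}\le2^{-i}$. All classes lie in an interval $I$ of $O(\log n)$ integers. Let $H$ be the hypergraph with a vertex $(v,i)$ of capacity $2^{i+1}$ for each row $v$ and each $i\in I$, and with an edge $\{(v,i(v,e)):a_{ve}>0\}$ for each column $e$. Every feasible solution of the LP respects the capacities of $H$. We write $x(v,i)$ for the load of $(v,i)$ in $H$, and define
\[
\ell_{v,i}(x)=\sum_{e:\,i(v,e)\ge i}a_{ve}x_e,
\qquad
\Phi(x)=\frac1{\eps^2}\sum_{v}\sum_{i\in I}2^i\big(\ell_{v,i}(x)-1\big)_+^2,
\qquad
f(x)=|x|-\Phi(x).
\]
The function $f$ is concave and differentiable, and it equals $|x|$ on feasible solutions.

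\begin{lemma}\label{lem:repair}
From $0\le x\le r$ with $f(x)\ge0$, one can compute in $O(1)$ rounds a feasible solution of value at least $(1-2\eps)|x|$. In particular, $|x|\le2\OPT$.
\end{lemma}
\begin{proof}
Each row, separately, lowers its variables in order of decreasing $a_{ve}$ until its load is at most $1+\eps$. It touches class $i$ only after emptying all smaller classes. So the load that it removes from class $i$ is at most
\[
(\ell_{v,i}(x)-1-\eps)_+\le\frac{(\ell_{v,i}(x)-1)_+^2}{4\eps},
\]
and the value removed is at most $2^{i+1}$ times as much. Give each variable the least value that any of its rows assigned to it. The total loss is at most $\eps\Phi(x)/2\le\eps|x|/2$. Finally, divide by $1+\eps$. Sorting and prefix sums implement these steps.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $d\in\mathbb{R}^m$ satisfy $\sum_{e:\,i(v,e)=i}|d_e|\le6\cdot2^i$ for all $(v,i)$. If $x\ge0$ and $x+\theta d\ge0$, then
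\[
f(x+\theta d)\ge f(x)+\theta\langle\nabla f(x),d\rangle-48k\theta^2\eps^{-2}\|d\|_1 .
\]
\end{lemma}
\begin{proof}
Since $(y+y')_+^2\le y_+^2+2y_+y'+y'^2$ for all reals $y,y'$, it suffices to show that $\sum_{v,i}2^i\ell_{v,i}(d)^2\le48k\|d\|_1$. Fix $v$, and let $\delta_j=2^{-j}\sum_{e:\,i(v,e)=j}|d_e|\le6$. Then
\[
\ell_{v,i}(d)^2\le\Big(\sum_{j\ge i}\delta_j\Big)^2\le2\sum_{j\ge i}\delta_j\sum_{i\le j'\le j}\delta_{j'}\le12\sum_{j\ge i}(j-i+1)\delta_j .
\]
As $\sum_{i\le j}(j-i+1)2^{i}\le4\cdot2^j$, we get $\sum_i2^i\ell_{v,i}(d)^2\le48\sum_j2^j\delta_j=48\sum_{e:\,a_{ve}>0}|d_e|$. Now sum over $v$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boost}}

Let $\theta=\eps^3/(96k)$, and start from $x=0$. In an iteration, compute $g=\nabla f(x)$, that is,
\[
g_e=1-\frac2{\eps^2}\sum_{v:\,a_{ve}>0}\ \sum_{i\in I,\ i\le i(v,e)}2^ia_{ve}\big(\ell_{v,i}(x)-1\big)_+ .
\]
Let $E^+=\{e:g_e>\eps,\ x_e<r_e\}$ and $E^-=\{e:g_e<-\eps\}$. Use Theorem~\ref{thm:tight} to find a feasible $\alpha$-tight vector $d^+$ for the edges $E^+$ of $H$, with edge capacities $r-x$. Let $d^-$ agree with $x$ on $E^-$. Both vectors are zero elsewhere. Put $d=d^+-d^-$, and replace $x$ by $x+\theta d$. This keeps $0\le x\le r$.

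\paragraph{Each iteration gains.}
We claim that $x(v,i)\le4\cdot2^i$ at all times. This load can grow only if some $e\in E^+$ has $i(v,e)=i$. In that case $g_e>0$ and $2^{i+1}a_{ve}>1$ give $\ell_{v,i}(x)\le1+\eps^2$. So after the iteration, $x(v,i)\le2^{i+1}(1+\eps^2+\theta)\le4\cdot2^i$.

Since also $d^+(v,i)\le2\cdot2^i$, Lemma~\ref{lem:smooth} applies to $d$. We have $\langle g,d\rangle\ge\eps\|d\|_1$, so the choice of $\theta$ gives
\begin{equation}\label{eq:gain}
f(x+\theta d)-f(x)\ge\tfrac\theta2\langle g,d\rangle\ge0 .
\end{equation}
In particular $f(x)\ge0$ at all times, and $|x|\le2\OPT$ by Lemma~\ref{lem:repair}.

\paragraph{The gain is proportional to the gap.}
Let $x^*$ be an optimal solution. By concavity, $\OPT-f(x)\le\sum_eg_e(x^*_e-x_e)$. We split this sum into three.
\begin{itemize}
\item Since $g_e\le1$, the columns with $g_e>\eps$ contribute at most $\sum_{e\in E^+}(x^*_e-x_e)_+$. The vector $(x^*-x)_+$ on $E^+$ is feasible for the instance that defines $d^+$. By Lemma~\ref{lem:approx}, this contribution is at most $(k+1)|d^+|/\alpha\le(k+1)\langle g,d^+\rangle/(\alpha\eps)$.
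\item The columns in $E^-$ contribute at most $-\langle g,d^-\rangle$, which is nonnegative.
\item The other columns contribute at most $\eps(|x^*|+|x|)\le3\eps\OPT$.
\end{itemize}
Hence the gap $G=(1-3\eps)\OPT-f(x)$ is at most $(k+1)\langle g,d\rangle/(\alpha\eps)$. By \eqref{eq:gain}, $G$ never increases, and while it is positive, an iteration multiplies it by at most $1-\theta\alpha\eps/(2k+2)$. After $O(\eps^{-4}\log(1/\eps))$ iterations, $|x|\ge f(x)\ge(1-4\eps)\OPT$. Lemma~\ref{lem:repair} completes the proof. \qed

\section{$(k+\eps)$-Approximate Weighted $b$-Matchings and Set Covers}\label{sec:integral}

This section proves Theorem~\ref{thm:integral}. In both parts we obtain the ratio $k(1+O(\eps))$, and rescaling $\eps$ gives the claim.

\subsection{Weighted $b$-matching}

Let $\OPT$ be the optimum of the LP relaxation. Compute a solution by Theorem~\ref{thm:lp} and multiply it by $1-\eps$. Let $B=\Theta(\eps^{-2}\log n)$ be a sufficiently large integer, and call a vertex \emph{small} if $b_v<B$. Round the edge values independently, preserving their expectations. An edge with a small vertex is rounded to one of the two nearest multiples of $1/B$. Every other edge is rounded to $0$ or $1$.

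At each vertex $v$, every rounded value varies within an interval of length at most $b_v/B$. By a Chernoff bound, the load of $v$ exceeds $b_v$ with probability at most $e^{-\eps^2B/3}$. Let $W$ be the weight of the rounded vector if it is feasible, and $0$ otherwise. Each single edge is a $b$-matching, so the total weight of all edges is at most $m\cdot\OPT$. It follows that $\mathbb{E}[W]\ge(1-O(\eps))\OPT$. Since $W\le\OPT$, Markov's inequality gives $W\ge(1-O(\eps))\OPT$ with probability at least $1/2$. We round $O(\log n)$ times in parallel and keep the best feasible vector $\hat x$.

Let $M_1$ be the set of edges with no small vertex and $\hat x_e=1$. Let $b'$ be the integer capacities left after taking $M_1$, and let $F$ be the rest of the support of $\hat x$. A small vertex lies in fewer than $B^2$ edges of $F$, so $F$ fits on one machine. There we compute a $b'$-matching $M_2\subseteq F$ greedily, in order of decreasing weight.

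We compare $M_2$ with $\hat x$ by duality. If $M_2$ has exactly $b'_v\ge1$ edges at $v$, let $y_v$ be the least of their weights. Otherwise let $y_v=0$. No edge of $F$ has a vertex with $b'_v=0$, so every rejected edge satisfies $w_e\le\sum_{v\in e}y_v$. Hence
\[
\sum_{e\in F}w_e\hat x_e
\le\sum_vb'_vy_v+\sum_{e\in M_2}\Big(w_e-\sum_{v\in e}y_v\Big)_+
=\sum_{e\in M_2}\max\Big(w_e,\sum_{v\in e}y_v\Big)
\le k\,w(M_2).
\]
So $M_1\cup M_2$ is a $b$-matching of weight at least $(1-O(\eps))\OPT/k$.

\subsection{Weighted set cover}

We use the primal-dual scheme of~\cite{KVY94}. View each set as a vertex whose capacity $b_v$ is its weight, and each element as the edge formed by the sets that contain it. Start from $x=0$, and call $v$ \emph{paid} if $x(v)\ge(1-\eps)b_v$.

Apply Theorem~\ref{thm:tight} to the edges that have no paid vertex, with the capacities $b'_v=b_v-x(v)$ and $r_e=\min_{v\in e}b'_v$, and add the result to $x$. For this choice of $r$, either form of tightness means that some vertex of the edge loses an $\alpha$ fraction of its remaining capacity. After $k\lceil\ln(1/\eps)/\alpha\rceil$ repetitions, every edge therefore has a paid vertex. The paid vertices form a cover of weight at most $k|x|/(1-\eps)$. Since $x(v)\le b_v$ for all $v$, every cover has weight at least $|x|$. \qed

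\end{document}
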